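\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=2cm, right=2cm, top=2cm, bottom=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem*{defi*}{Definition}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Lat}{Lat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof of the structure theorem for modular Garside-like groups]
{A short proof of the decomposition and structure theorem for modular Garside-like groups}
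\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dietzel splits the lattice of a modular noetherian right $\ell$-group with
strong order unit into \emph{beams}, and identifies a beam of dimension $\delta \geq 4$ with
the lattice of $R$-lattices in $Q^{\delta}$, for a discretely valued skew field $Q$ with
valuation ring $R$. We derive both statements from one observation: the filters of the group,
taken up to commensurability, form a modular geometric lattice. The components of this lattice
are the beams, and its perspectivities define the valuation. The only coordinatization theorem
we use is the classical one for projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

Garside's work on the braid groups \cite{garside} rests on the fact that positive braids form
a lattice under divisibility. Dehornoy and Paris \cite{dehornoy_paris} made this the basis of
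the notion of a \emph{Garside group}, and one may ask which groups arise when the lattice obeys
a given law. For the distributive law, Chouraqui \cite{chouraqui} and Rump \cite{rump} found
the structure groups of finite, non-degenerate, involutive set-theoretic solutions of the
Yang--Baxter equation. The present article concerns the modular law. We adopt Rump's setting,
in which finite generation is not required.

\begin{defi*}[\cite{rump}]
A \emph{right $\ell$-group} is a group $G$, with identity $e$, carrying a lattice order that
is preserved by all right multiplications. It is \emph{modular} if its lattice is modular, and
\emph{noetherian} if its intervals satisfy both chain conditions. A \emph{strong order unit}
is an element $u > e$ such that $x \mapsto ux$ is a lattice automorphism and each element of
$G$ lies below a power of $u$.
\end{defi*}

Let $G$ be modular and noetherian with a strong order unit. Rump showed that the elements
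covered by $e$ have a meet $s^{-1}$, that $s$ is again a strong order unit, and that
$[s^{-1},e]$ is a modular geometric lattice. This interval is therefore a product of directly
indecomposable intervals $[z_1,e], \ldots, [z_k,e]$. Dietzel extended this local picture to
all of $G$.

\begin{thm*}[Dietzel \cite{dietzel}]
Let $G$ be a modular noetherian right $\ell$-group with strong order unit.
\begin{enumerate}[1)]
\item There are directly indecomposable convex sublattices $\beth(z_i) \subseteq G$, the
\emph{beams}, such that $\beth(z_i) \cap [s^{-1},e] = [z_i,e]$ and
$G \cong \prod_{i=1}^k \beth(z_i)$ as lattices. Right multiplications permute the factors of
this product.
\item If $\delta_i := \len [z_i,e] \geq 4$, then there is a skew field $Q$ with a discrete
valuation, with valuation ring $R$, such that $\beth(z_i) \cong \Lat({}_RQ^{\delta_i})$.
\end{enumerate}
\end{thm*}

Here $\Lat({}_RQ^{d})$ is the set of \emph{$R$-lattices}, that is, finitely generated
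essential $R$-submodules of $Q^d$, ordered by inclusion.

The proof in \cite{dietzel} works outwards from $e$. Normal forms and $L$-algebras lead to
decompositions of the intervals $[s^{-n},e]$, which are then glued. The factors are shown to
be primary lattices with bases, so that Inaba's theorem \cite{inaba} coordinatizes each of
them over a uniserial ring. A theorem of Camillo \cite{camillo} makes these coordinates
compatible, and $R$ is obtained as an inverse limit. A second approach to part 2) is suggested
by work of Hirai \cite{hirai_modular}: the lattice $G$ is \emph{uniform modular} in his sense,
so it defines an affine building of type $A$, and one can turn to Tits' classification of
affine buildings \cite{tits}.

We give a proof that needs none of these tools. Apart from elementary facts on modular
lattices and valuation rings, it uses only the Veblen--Young theorem, which supplies a skew
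field without any valuation. As motivation, consider $\Lat({}_RQ^d)$ for a complete ring $R$.
Intersections of filters of $R$-lattices are finitely generated submodules of arbitrary rank,
and two such submodules are commensurable exactly when they span the same subspace. So one
expects to find the projective space of $Q^d$ by forming the lattice of filters and dividing
by commensurability. Both steps make sense for $G$, and both preserve modularity.

Several ideas are borrowed. Recovering a valued field from a geometry at infinity is the
strategy of Tits \cite{tits}. The closest lattice-theoretic construction is Hirai's matroid at
infinity \cite{hirai_semimodular}, whose rays and ends correspond to our cyclic elements and
their classes. Werner \cite{werner} uses lattices of smaller rank to compactify the building
of $\mathrm{PGL}$, and Frink \cite{frink} uses filters as the points of a projective space.
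The argument with three vectors in Proposition~\ref{prop:marks} is adapted from the usual
proof of the fundamental theorem of projective geometry \cite{baer}. Our contribution is the
observation that the quotient of the filter lattice yields the decomposition, the valuation
and the coordinates directly.

The article is organized as follows.

\begin{itemize}
\item[Section 2.] We list the textbook facts that we use and reprove Rump's result on $s$.
\item[Section 3.] We construct the \emph{boundary} $\B$ of $G$ and show that it is a modular
geometric lattice (Proposition~\ref{prop:boundary}).
\item[Section 4.] The components of $\B$ give part 1) (Theorem~\ref{thm:beams}).
\item[Section 5.] We attach a cyclic filter to each vector of a component and obtain part 2)
(Theorem~\ref{thm:coordinates}).
\item[Section 6.] We record where the hypotheses were used.
\end{itemize}

\section{Preliminaries}

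\subsection{Lattice theory}

We write $a \prec b$ if $b$ covers $a$, and $a \preceq b$ if $a \prec b$ or $a = b$. The
following facts can be found in \cite{graetzer}.

\begin{enumerate}
\item[(L1)] In a modular lattice, $a \preceq b$ implies $a \vee h \preceq b \vee h$ and
$a \wedge h \preceq b \wedge h$. If one maximal chain is finite, then all maximal chains have
the same length. In particular, an interval with both chain conditions has finite length.

\item[(L2)] In a modular lattice of finite length, $1$ is a join of atoms if and only if $0$
is a meet of dual atoms. Such a lattice is called \emph{geometric}. Its length $d$ is the
least number of atoms with join $1$, and a family of $d$ atoms with join $1$ is a
\emph{basis}.

\item[(L3)] A modular geometric lattice $P$ has nonzero elements $w_1, \ldots, w_k$, its
\emph{components}, such that each $[0,w_i]$ is directly indecomposable and the join map
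$\prod_i [0,w_i] \to P$ is an isomorphism. Two distinct atoms lie below the same component if
and only if there is a third atom below their join. In particular, the components are unique.

\item[(L4)] (Veblen--Young \cite{veblen_young}) A directly indecomposable modular geometric
lattice of length $d \geq 4$ is isomorphic to the subspace lattice of the left vector space
$Q^d$, for some skew field $Q$.

\item[(L5)] The nonempty filters of a modular lattice form a modular lattice.
\end{enumerate}

A \emph{discrete valuation} on a skew field $Q$ is a surjection
$\nu : Q \to \Z \cup \{\infty\}$ with $\nu^{-1}(\infty) = \{0\}$,
$\nu(\lambda\mu) = \nu(\lambda) + \nu(\mu)$ and
$\nu(\lambda + \mu) \geq \min\{\nu(\lambda),\nu(\mu)\}$. Its valuation ring
$R = \{\lambda : \nu(\lambda) \geq 0\}$ is a principal left ideal domain. A finitely generated
$R$-submodule of $Q^d$ embeds in $R^d$, so it is free, and it is essential exactly when it
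spans $Q^d$. Hence the $R$-lattices are the modules $Rv_1 + \ldots + Rv_d$, where
$v_1, \ldots, v_d$ is a basis of $Q^d$.

\subsection{Right \texorpdfstring{$\ell$}{l}-groups}

Throughout, $G$ is a modular noetherian right $\ell$-group with a strong order unit. The next
statement is essentially \cite[Propositions 14 and 15]{rump}; we include a proof.

\begin{prop} \label{prop:radical}
The lower covers of $e$ have a meet $s^{-1} < e$, and $\pi x := s^{-1}x$ defines a lattice
automorphism of $G$. For all $x,y \in G$, the element $\pi x$ is the meet of the lower covers
of $x$, finitely many of which suffice, and $\pi^n x \leq y$ for all large $n$.
\end{prop}

\begin{proof}
Let $u$ be a strong order unit, and suppose that $x \prec e$ and $u^{-1} \not\leq x$. Then
$e = x \vee u^{-1}$, so $u^{-n} = u^{-n}x \vee u^{-n-1} \leq x \vee u^{-n-1}$ for $n \geq 0$.
By induction $e = x \vee u^{-n}$ for all $n \geq 1$. This is absurd, since
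$x^{-1} \leq u^n$, and hence $u^{-n} \leq x$, for large $n$. So all lower covers of $e$ lie in
$[u^{-1},e]$. If $y \succ e$, then $y^{-1} \prec e$, so $u^{-1} \leq y^{-1}$ and $y \leq u$.

By the chain conditions, the lower covers of $e$ have a meet $t < e$ and the upper covers have
a join $s$, each attained by finitely many of them. By right-invariance, $tx$ is the meet of
the lower covers of $x$, and $sx$ is the join of its upper covers. By (L2), $e$ is a join of
upper covers of $t$ and a meet of lower covers of $s$. Thus $ts \leq e \leq st$, and
\[
\len[t,e] \leq \len[t,st] = \len[e,s] \leq \len[ts,s] = \len[t,e].
\]
It follows that $st = e$.

If $x \leq y$ and $z \prec y$, then $z \wedge x \preceq x$, whence $tx \leq z$. Thus
$tx \leq ty$, and dually $sx \leq sy$. So $\pi$ is an automorphism. Finally, descending a
maximal chain from $x$ to $x \wedge y$ shows that $\pi^n x \leq y$ for
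$n \geq \len[x \wedge y,x]$.
\end{proof}

All intervals $[\pi x,x] = [s^{-1},e]\,x$ are isomorphic modular geometric lattices. We denote
their length by $\delta$.

\section{The boundary}

Let $\F$ be the modular lattice of nonempty filters of $G$, ordered by \emph{reverse}
inclusion. Its least element $0$ is the improper filter. We identify $x \in G$ with its
principal filter, so that $a \leq x$ means $x \in a$. The following properties are immediate.

\begin{enumerate}
\item[(F1)] We have $a \leq b$ if and only if each $x \in G$ above $b$ is above $a$.
\item[(F2)] The sublattice $G$ is upwards closed in $\F$, by the descending chain condition.
\item[(F3)] The meet of a nonempty chain in $\F$ is its union. If this meet lies below
$x \in G$, then so does a member of the chain.
\end{enumerate}

The map $\pi$ extends to an automorphism of $\F$ with $\pi a \leq a$. For $a \in \F$ and
$x \in G$, we still have $\pi^n a \leq x$ for large $n$. This gives a form of Nakayama's
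lemma.

\begin{lem} \label{lem:nakayama}
If $a,b \in \F$ and $a \leq b \vee \pi a$, then $a \leq b$.
\end{lem}

\begin{proof}
By iteration, $a \leq b \vee \pi^n a$ for all $n \geq 1$. So each $x \in G$ above $b$ is above
$a$.
\end{proof}

\begin{defi}
A nonzero $c \in \F$ is \emph{cyclic} if $a < c$ implies $a \leq \pi c$.
\end{defi}

If $c$ is cyclic, then so are all $\pi^n c$ $(n \in \Z)$, and $\pi c \prec c$ by
Lemma~\ref{lem:nakayama} with $b = 0$. An element below all the $\pi^n c$ is $0$, by (F1).
Hence the nonzero elements below $c$ are exactly $c \succ \pi c \succ \pi^2 c \succ \ldots$

\begin{lem} \label{lem:enough}
If $a, b \in \F$ and $a \not\leq b$, then there is a cyclic $c \leq a$ with $c \not\leq b$.
\end{lem}

\begin{proof}
By (F1) we may assume that $b \in G$. By (F3) and Zorn's lemma, there is a minimal $c \leq a$
with $c \not\leq b$. Then $c_* := c \wedge b$ is the greatest element strictly below $c$, and
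we must show that $c_* \leq \pi c$. Let $y \in G$ lie above $c$. For each $z \prec y$ we have
$z \wedge c \preceq c$ by (L1), so $c_* \leq z$. Therefore $c_* \leq \pi y$. As the filter
$\pi c$ consists of these elements $\pi y$, we obtain $c_* \leq \pi c$.
\end{proof}

\begin{lem} \label{lem:generators}
\begin{enumerate}[i)]
\item If $c \leq a$ is cyclic, then $\pi a \preceq c \vee \pi a$. Hence, if $a$ is a join of
$m$ cyclic elements, then $[\pi a,a]$ is geometric of length at most $m$.
\item Each $x \in G$ is a join of $\delta$ cyclic elements, and of no fewer.
\end{enumerate}
\end{lem}

\begin{proof}
For i), join $\pi c \prec c$ with $\pi a$. For ii), as long as
$\pi x \vee c_1 \vee \ldots \vee c_j < x$, Lemma~\ref{lem:enough} provides a cyclic
$c_{j+1} \leq x$ that increases this join. We reach $x$ after $m \leq \delta$ steps, and then
$x = c_1 \vee \ldots \vee c_m$ by Lemma~\ref{lem:nakayama}. By i), fewer than $\delta$ cyclic
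elements cannot have join $x$.
\end{proof}

Call $a,b \in \F$ \emph{commensurable} if $\pi^n a \leq b$ and $\pi^n b \leq a$ for some
$n \geq 0$. Since $\pi$ is an automorphism with $\pi a \leq a$, this is a lattice congruence.

\begin{defi}
The \emph{boundary} $\B$ of $G$ is the quotient of $\F$ by commensurability. The class of $a$
is denoted by $\bar a$.
\end{defi}

Thus $\B$ is a modular lattice, in which $\bar a \leq \bar b$ means that $\pi^n a \leq b$ for
some $n$. Each element of $\B$ is a $\pi$-invariant convex sublattice of $\F$. The least one
is $\{0\}$, and the greatest one is $G$, by (F2).

\begin{prop} \label{prop:boundary}
The lattice $\B$ is geometric of length $\delta$. Its atoms are the chains
$\{\pi^n c : n \in \Z\}$, where $c$ is cyclic.
\end{prop}

\begin{proof}
If $c$ is cyclic, $a \neq 0$ and $\bar a \leq \bar c$, then some $\pi^n a$ lies below $c$, so
$a = \pi^m c$ for some $m \in \Z$. Hence $\bar c$ is an atom of the stated form. There are no
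other atoms, because each nonzero element of $\F$ lies above a cyclic one. Finally,
$\bar c_1 \vee \ldots \vee \bar c_m$ is the greatest element of $\B$ exactly when
$c_1 \vee \ldots \vee c_m \in G$. By Lemma~\ref{lem:generators}, the least possible $m$ is
$\delta$.
\end{proof}

Two applications of the modular law carry information from $\B$ back to $\F$.

\begin{lem}[\textbf{Cancellation}] \label{lem:cancel}
If $a \leq b \vee h$ and $(\bar a \vee \bar b) \wedge \bar h = 0$, then $a \leq b$.
\end{lem}

\begin{proof}
We have $(a \vee b) \wedge h = 0$, so
$a \leq (a \vee b) \wedge (b \vee h) = b \vee ((a \vee b) \wedge h) = b$.
\end{proof}

\begin{lem}[\textbf{Triangles}] \label{lem:triangle}
Let $p,q,r$ be distinct atoms of $\B$ with $r \leq p \vee q$, and let $c \in p$. Then there
are $c' \in q$ and $c'' \in r$ with $c \vee c' = c \vee c'' = c' \vee c''$.
\end{lem}

\begin{proof}
Any two of $p,q,r$ have the same join. As $p \leq q \vee r$, we can choose $b \in q$ and
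$h \in r$ with $c \leq b \vee h$. Put $c' = b \wedge (c \vee h)$ and
$c'' = h \wedge (c \vee c')$; their classes are $q$ and $r$. By modularity,
\[
c' \vee h = (b \vee h) \wedge (c \vee h) = c \vee h \geq c \vee c'.
\]
Hence $c \vee c'' = (c \vee h) \wedge (c \vee c')$ and
$c' \vee c'' = (c' \vee h) \wedge (c \vee c')$ are both equal to $c \vee c'$.
\end{proof}

\section{The beam decomposition}

Let $W_1, \ldots, W_k$ be the components of $\B$, and let $\delta_i = \len[0,W_i]$, so that
$\sum_i \delta_i = \delta$. Recall that each $W_i$ is itself a sublattice of $\F$.

\begin{prop} \label{prop:product}
The map
\[
W_1 \times \ldots \times W_k \to G; \quad (a_1, \ldots, a_k) \mapsto a_1 \vee \ldots \vee a_k
\]
is a lattice isomorphism that commutes with $\pi$. Each $a \in W_i$ is a join of $\delta_i$
cyclic elements, and $[\pi a,a]$ is geometric of length $\delta_i$.
\end{prop}

\begin{proof}
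The map takes values in $G$ because $\bigvee_i W_i$ is the greatest element of $\B$. It
preserves the order and commutes with $\pi$. If $\bigvee_j a_j \leq \bigvee_j b_j$, then
cancelling $h = \bigvee_{j \neq i} b_j$ gives $a_i \leq b_i$, so it is an order embedding.

Write a given $x \in G$ as a join of $\delta$ cyclic elements. Their classes form a basis of
$\B$, so those below $W_i$ form a basis of $[0,W_i]$. The join $a_i$ of the corresponding
$\delta_i$ cyclic elements lies in $W_i$, and $x = \bigvee_i a_i$. This proves surjectivity,
and it shows that each element of $W_i$ is a join of $\delta_i$ cyclic elements. Finally,
\begin{equation} \label{eq:local}
[\pi x,x] \cong [\pi a_1,a_1] \times \ldots \times [\pi a_k,a_k].
\end{equation}
The $i$-th factor is geometric of length at most $\delta_i$ by Lemma~\ref{lem:generators}, and
the lengths add up to $\delta$.
\end{proof}

\begin{prop} \label{prop:local}
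For each $a \in W_i$, the interval $[\pi a,a]$ is directly indecomposable.
\end{prop}

\begin{proof}
We first find one such $a$ in each $W_i$. Take a basis $p_1, \ldots, p_{\delta_i}$ of
$[0,W_i]$ and some $c_1 \in p_1$. For $j \geq 2$ there is a third atom below $p_1 \vee p_j$,
by (L3). So Lemma~\ref{lem:triangle} gives $c_j \in p_j$ and a cyclic $c_j'$ with
$c_1 \vee c_j = c_1 \vee c_j' = c_j \vee c_j'$. Put $a = \bigvee_j c_j \in W_i$. Since
$[\pi a,a]$ has length $\delta_i$, the elements $t_j = c_j \vee \pi a$ form a basis of it. For
$j \geq 2$, the element $t_j' = c_j' \vee \pi a \succeq \pi a$ satisfies
$t_1 \vee t_j = t_1 \vee t_j' = t_j \vee t_j'$, so it is a third atom below $t_1 \vee t_j$.
By (L3), all $t_j$ lie below one component, and $[\pi a,a]$ is indecomposable.

With these choices, \eqref{eq:local} shows that $[\pi x,x]$ has exactly $k$ components for one
$x \in G$. By right-invariance, the same holds for every $x \in G$. But \eqref{eq:local}
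always has $k$ nontrivial factors, so none of them can decompose further.
\end{proof}

Write $e = \bigvee_i e_i$ with $e_i \in W_i$, and define
\[
z_i := \pi e_i \vee \bigvee_{j \neq i} e_j, \qquad
\beth(z_i) := \Bigl\{ a \vee \bigvee_{j \neq i} e_j : a \in W_i \Bigr\}.
\]
Thus $\beth(z_i) \cong W_i$ is the $i$-th \emph{axis} through $e$ of the product: it consists
of the elements that agree with $e$ outside the $i$-th coordinate.

\begin{thm} \label{thm:beams}
The $\beth(z_i)$ are directly indecomposable convex sublattices of $G$, and
$G \cong \prod_{i=1}^k \beth(z_i)$. The intervals $[z_i,e] = \beth(z_i) \cap [s^{-1},e]$ are
the directly indecomposable factors of $[s^{-1},e]$, and $\len[z_i,e] = \delta_i$. Each
lattice automorphism of $G$, in particular each right multiplication, is a product of
isomorphisms $W_i \to W_{\tau(i)}$ for a permutation $\tau$.
\end{thm}

\begin{proof}
In view of Propositions~\ref{prop:product} and~\ref{prop:local}, only the indecomposability of
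$W_i$ and the last sentence remain to be shown.

Suppose that $W_i \cong A \times A'$ with nontrivial factors, and choose $a \in W_i$ of which
neither coordinate is minimal. Then $a$ has a lower cover in each of the two directions. By
Lemma~\ref{lem:nakayama}, $\pi a$ lies below both covers. So $[\pi a,a]$ is a product of two
nontrivial intervals, contrary to Proposition~\ref{prop:local}.

An automorphism $\varphi$ of $G$ commutes with $\pi$, since $\pi$ is defined by the covering
relation. Its extension to $\F$ therefore induces an automorphism of $\B$, which permutes the
components $W_i$. Now use $\varphi(\bigvee_i a_i) = \bigvee_i \varphi(a_i)$.
\end{proof}

\begin{rema}
These are the same beams as in \cite{dietzel}. Indeed, a convex sublattice of a finite product
of lattices that contains a base point $e$ is the product of its intersections with the axes
through $e$. Given any decomposition of $G$ into $k$ nontrivial factors, each indecomposable
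$\beth(z_i)$ therefore lies in one of its axes, and each of its axes is the product of the
$\beth(z_i)$ that it contains. By counting, the two families of axes coincide.
\end{rema}

The \emph{distributive scaffold} of \cite{dietzel} is not needed here, but it follows at once.

\begin{cor}
The subgroup generated by $z_1, \ldots, z_k$ is a sublattice of $G$ that is isomorphic, as a
lattice, to $\Z^k$.
\end{cor}

\begin{proof}
The set $\D = \{\bigvee_i \pi^{n_i}e_i : n_i \in \Z\}$ is such a sublattice. Right
multiplication by $g \in \D$ commutes with $\pi$ and sends $e$ to $g$, so it sends each $e_i$
to some $\pi^{n}e_{\tau(i)}$. Hence $\D g = \D$, and $\D$ is a subgroup. The lower covers of
$g$ in $\D$ are the $z_i g$, so the $z_i$ generate $\D$.
\end{proof}

\section{Lattice structure of the beams}

Fix a component $W = W_i$ with $d := \delta_i \geq 4$. By (L4), the interval $[0,W]$ of $\B$
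is isomorphic to the subspace lattice of $V = Q^d$ for a skew field $Q$. Let
$\spn{U} \in \B$ be the class corresponding to a subspace $U$, and put $\spn{v} = \spn{Qv}$.
For $v \neq 0$, the class $\spn{v}$ is a chain of cyclic elements, which we call the
\emph{marks} of $v$. Our task is to choose, for each $v$, the mark that will play the role of
$Rv$.

For $a,b \in \F$, write $a \equiv b \pmod U$ if $a \vee h = b \vee h$ for some $h$ with
$\bar h \leq \spn{U}$. This is a $\pi$-invariant equivalence relation, and it becomes coarser
as $U$ grows. By cancellation,
\begin{equation} \label{eq:unique}
\text{two marks of a vector $v \notin U$ that are congruent modulo $U$ are equal.}
\end{equation}

\begin{prop} \label{prop:marks}
One can choose elements $[v] \in \spn{v}$, for all $v \in V$, such that
$[v] \equiv [w] \pmod U$ whenever $U$ is a subspace containing $v - w$.
\end{prop}

\begin{proof}
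For linearly independent $v,w$, say that a mark of $v$ and a mark of $w$ \emph{match} if they
are congruent modulo $Q(v-w)$. By Lemma~\ref{lem:triangle} and \eqref{eq:unique}, each mark of
$v$ matches exactly one mark of $w$. Moreover:
\begin{itemize}
\item[$(*)$] If $u,v,w$ are independent, and a mark of $u$ matches both the mark $c$ of $v$
and the mark $c'$ of $w$, then $c$ and $c'$ match.
\end{itemize}
Indeed, $U = Q(u-v) + Q(u-w)$ contains $v-w$ but not $w$. Both $c'$ and the mark of $w$
matching $c$ are congruent to $c$ modulo $U$, so they are equal by \eqref{eq:unique}.

Choose independent vectors $u_1,u_2,u_3$. By $(*)$, they have marks $c_1,c_2,c_3$ that match
in pairs. For $v \neq 0$, pick $j$ with $u_j \notin Qv$, and let $[v]$ be the mark of $v$
matching $c_j$. Another admissible index $l$ gives the same mark. If $v,u_j,u_l$ are
independent, this is $(*)$. Otherwise $v = \alpha u_j + \beta u_l$ with $\alpha,\beta \neq 0$,
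and by the previous case both $j$ and $l$ give the same mark as the third index. Put
$[0] = 0$.

Now let $v - w \in U$. If $v,w$ are independent, then some $u_j$ lies outside their span, so
$[v]$ and $[w]$ match by $(*)$. If they are dependent and distinct, then both lie in $U$, and
$[v] \equiv 0 \equiv [w] \pmod U$.
\end{proof}

\begin{lem} \label{lem:sum}
For all $v,w \in V$, we have $[v+w] \leq [v] \vee [w]$.
\end{lem}

\begin{proof}
We may assume that $v$, $w$ and $v+w$ are nonzero. If $v,w$ are independent, then
Lemma~\ref{lem:triangle} gives marks $c'$ of $v$ and $c''$ of $w$ with
$[v+w] \vee c' = [v+w] \vee c'' = c' \vee c''$. Now $c' \equiv [v+w] \equiv [v] \pmod{Qw}$, so
$c' = [v]$ by \eqref{eq:unique}. Likewise $c'' = [w]$, and the inequality follows. If
$Qv = Qw$, choose $u \notin Qv$. The independent case gives
\[
[v+w] \leq [v+u] \vee [w-u] \leq [v] \vee [w] \vee [u] \vee [-u],
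\]
and we cancel $[u] \vee [-u]$.
\end{proof}

For $\lambda \in Q \setminus \{0\}$ and $v \neq 0$, there is a unique integer $n$ with
$[\lambda v] = \pi^n [v]$. If $w \notin Qv$, then
\[
[\lambda w] \equiv [\lambda v] = \pi^n[v] \equiv \pi^n[w] \pmod{Q(v-w)},
\]
so $[\lambda w] = \pi^n[w]$ by \eqref{eq:unique}. Two dependent vectors can be compared with a
third one outside their span. Hence $n =: \nu(\lambda)$ depends only on $\lambda$, and
\begin{equation} \label{eq:scalar}
[\lambda v] = \pi^{\nu(\lambda)}[v] \qquad (\lambda \neq 0,\ v \in V).
\end{equation}
We set $\nu(0) = \infty$.

\begin{lem} \label{lem:membership}
Let $v_1, \ldots, v_d$ be a basis of $V$, let $v = \sum_j \lambda_j v_j$, and let
$n, n_1, \ldots, n_d \in \Z$. Then
\[
\pi^n [v] \leq \bigvee_j \pi^{n_j}[v_j]
\quad \Longleftrightarrow \quad
n + \nu(\lambda_j) \geq n_j \ \text{ for all } j.
\]
\end{lem}

\begin{proof}
After applying $\pi^{-n}$, we may assume that $n = 0$. The implication $\Leftarrow$ follows
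from Lemma~\ref{lem:sum} and \eqref{eq:scalar}. For the converse, fix $j$ and let $U$ be the
span of the $v_l$ with $l \neq j$. Since $[\lambda_j v_j] \equiv [v] \pmod U$, we have
$[\lambda_j v_j] \leq \pi^{n_j}[v_j] \vee h$ for some $h$ with $\bar h \leq \spn{U}$.
Cancelling $h$ gives $\nu(\lambda_j) \geq n_j$.
\end{proof}

\begin{prop} \label{prop:valuation}
The map $\nu$ is a discrete valuation on $Q$.
\end{prop}

\begin{proof}
Equation~\eqref{eq:scalar} gives $\nu(\lambda\mu) = \nu(\lambda) + \nu(\mu)$, and
Lemma~\ref{lem:sum} for $\lambda v$ and $\mu v$ gives
$\nu(\lambda+\mu) \geq \min\{\nu(\lambda),\nu(\mu)\}$. It remains to find an element of
value $1$.

Take a basis $v_1, \ldots, v_d$ and put $a = \pi[v_1] \vee [v_2] \vee \ldots \vee [v_d] \in W$.
The elements $t_1 = \pi[v_1] \vee \pi a$ and $t_2 = [v_2] \vee \pi a$ are distinct atoms of
$[\pi a,a]$. By Proposition~\ref{prop:local} and (L3), there is a third atom
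$t \leq t_1 \vee t_2$. Lemma~\ref{lem:enough} gives a cyclic $c \leq t$ with
$c \not\leq \pi a$. Then $t = c \vee \pi a$, so $c$ lies below $t_1 \vee t_2$ but below
neither $t_1$ nor $t_2$. These three elements have the form $\bigvee_j \pi^{n_j}[v_j]$, with
respective exponents
\[
(1,0,1,\ldots,1), \qquad (1,1,1,\ldots,1), \qquad (2,0,1,\ldots,1).
\]
As $\bar c \leq W$, we can write $c = \pi^n[\sum_j \lambda_j v_j]$.
Lemma~\ref{lem:membership} now forces $n + \nu(\lambda_2) = 0$ and $n + \nu(\lambda_1) = 1$.
Thus $\nu(\lambda_1\lambda_2^{-1}) = 1$.
\end{proof}

\begin{thm} \label{thm:coordinates}
Let $R$ be the valuation ring of $\nu$. Then
\[
\Lambda : W \to \Lat({}_RQ^d); \quad a \mapsto \{v \in V : [v] \leq a\}
\]
is a lattice isomorphism. Hence $\beth(z_i) \cong \Lat({}_RQ^{\delta_i})$.
\end{thm}

\begin{proof}
For each basis $v_1, \ldots, v_d$ of $V$, the join $[v_1] \vee \ldots \vee [v_d]$ lies in $W$,
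and Lemma~\ref{lem:membership} gives
\[
\Lambda([v_1] \vee \ldots \vee [v_d]) = Rv_1 + \ldots + Rv_d.
\]
Each $a \in W$ is such a join. Indeed, $a$ is a join of $d$ cyclic elements whose classes form
a basis of $[0,W]$ (Proposition~\ref{prop:product}), and each of them has the form $[v]$
because $\nu$ is surjective. Hence $\Lambda$ maps $W$ onto $\Lat({}_RQ^d)$. For
$a = [v_1] \vee \ldots \vee [v_d]$ and $b \in W$, we have $a \leq b$ if and only if all $v_j$
lie in the module $\Lambda(b)$, that is, if and only if $\Lambda(a) \subseteq \Lambda(b)$.
\end{proof}

\section{Summary}

Theorems~\ref{thm:beams} and~\ref{thm:coordinates} prove the two parts of the theorem in the
introduction. If we take an $R$-basis of $\Lambda(e_i)$ as the standard basis, then
$e \in \beth(z_i)$ corresponds to $R^{\delta_i}$. So the \emph{semi-beam}
$\{x \in \beth(z_i) : x \leq e\}$ is identified with the set of $R$-lattices in
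$R^{\delta_i}$, as in \cite{dietzel}.

After Proposition~\ref{prop:radical}, the proof used the group structure only through the fact
that the intervals $[\pi x,x]$ are all isomorphic. The bound $\delta_i \geq 4$ was needed only
to invoke (L4), since the rest of Section~5 requires just three independent vectors. A beam of
dimension $3$ is therefore also of the form $\Lat({}_RQ^3)$ whenever its projective plane
$[0,W_i] \subseteq \B$ is desarguesian.

\begin{thebibliography}{99}

\bibitem{baer}
R.~Baer, \emph{Linear Algebra and Projective Geometry}, Academic Press, 1952.

\bibitem{camillo}
V.~Camillo, \emph{Inducing lattice maps by semilinear isomorphisms}, Rocky Mountain J. Math.
\textbf{14} (1984).

\bibitem{chouraqui}
F.~Chouraqui, \emph{Garside groups and Yang--Baxter equation}, Comm. Algebra \textbf{38}
(2010), 4441--4460.

\bibitem{dehornoy_paris}
P.~Dehornoy and L.~Paris, \emph{Gaussian groups and Garside groups, two generalisations of
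Artin groups}, Proc. London Math. Soc. \textbf{79} (1999), 569--604.

\bibitem{dietzel}
C.~Dietzel, \emph{Decomposition and Structure theorems for Garside-like groups with modular
lattice structure}, arXiv:2304.04114.

\bibitem{frink}
O.~Frink, \emph{Complemented modular lattices and projective spaces of infinite dimension},
Trans. Amer. Math. Soc. \textbf{60} (1946), 452--467.

\bibitem{garside}
F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford \textbf{20}
(1969), 235--254.

\bibitem{graetzer}
G.~Gr\"atzer, \emph{Lattice Theory: Foundation}, Birkh\"auser, 2011.

\bibitem{hirai_modular}
H.~Hirai, \emph{Uniform modular lattices and affine buildings}, arXiv:1801.00240.

\bibitem{hirai_semimodular}
H.~Hirai, \emph{Uniform semimodular lattices and valuated matroids}, arXiv:1802.08809.

\bibitem{inaba}
E.~Inaba, \emph{On primary lattices}, J. Fac. Sci. Hokkaido Univ. \textbf{11} (1948), 39--107.

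\bibitem{rump}
W.~Rump, \emph{Right $l$-groups, geometric Garside groups, and solutions of the quantum
Yang--Baxter equation}, J. Algebra \textbf{439} (2015), 470--510.

\bibitem{tits}
J.~Tits, \emph{Immeubles de type affine}, in: Buildings and the Geometry of Diagrams (Como,
1984), Lecture Notes in Math. 1181, Springer, 1986, 159--190.

\bibitem{veblen_young}
O.~Veblen and J.~W.~Young, \emph{Projective Geometry}, Vol.~I, Ginn, 1910.

\bibitem{werner}
A.~Werner, \emph{Compactification of the Bruhat--Tits building of PGL by lattices of smaller
rank}, Doc. Math. \textbf{6} (2001).

\end{thebibliography}

\end{document}
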